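\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmstar}{Theorem}
\newtheorem*{corstar}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Homeop}{Homeo_+}
\DeclareMathOperator{\COL}{COL}
\DeclareMathOperator{\sign}{sign}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\wt}{\widetilde}

\title{Three Invariant Laminations on the Circle, Splittings of Groups, and Universal Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
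We study groups that preserve three laminations of the circle, assuming only that no two of the laminations share a leaf. We prove that a finitely generated group which acts minimally in this way splits as an amalgam or an HNN extension. In particular, minimal actions of Kazhdan groups and of non-Haken 3-manifold groups have at most two such laminations. We then prove the bound conjectured by Thurston for taut foliations of closed hyperbolic 3-manifolds: a minimal universal circle without a global fixed point does not carry three. The condition on fixed points is automatic when the foliation has two-sided branching.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a subgroup of $\Homeop(S^1)$. We call it Fuchsian if it is conjugate in $\Homeop(S^1)$ to a discrete subgroup of $\mathrm{PSL}_2(\RR)$; torsion is allowed. Two laminations of the circle are \emph{transverse} if they have no common leaf. Following Baik \cite{Baik}, $G$ is $\COL_n$ if it preserves $n$ pairwise transverse laminations with dense sets of endpoints, and \emph{strictly} $\COL_n$ if moreover it is not $\COL_{n+1}$. These are properties of the action, not of the abstract group.

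The motivation comes from taut foliations. Thurston \cite{Thu} and Calegari--Dunfield \cite{CD} attached to a taut foliation of an atoroidal 3-manifold an action of the fundamental group on a \emph{universal circle}, and Calegari \cite{Cal06} constructed invariant laminations $\Lambda^\pm$ of this circle. For a fibration these are the stable and unstable laminations of the monodromy, and there is no room for a third. A closed surface group, by contrast, preserves infinitely many.

Baik proved that a discrete torsion-free group with three invariant laminations is Fuchsian, provided that the laminations are very-full (all gaps are finite ideal polygons) and share endpoints only at cusps. In \cite[Section 9]{Baik} he asks what distinguishes two laminations from three when they are not very-full. He also records Thurston's conjecture that the groups of tautly foliated 3-manifolds are strictly $\COL_2$, the open part being the absence of a third lamination. We address both problems. Our first result makes no assumption on gaps, endpoints, torsion or discreteness.

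\begin{mainthm}
Let $G$ be a finitely generated subgroup of $\Homeop(S^1)$ which acts minimally and preserves three pairwise transverse laminations. Then at least one of the following holds.
\begin{enumerate}
\item $G$ is Fuchsian.
\item $G$ preserves a discrete lamination.
\item $G$ preserves two transverse laminations which do not cross each other.
\end{enumerate}
In every case $G$ acts on a simplicial tree without a global fixed point.
\end{mainthm}

\begin{corstar}
Let $\Gamma$ be a countable group with Serre's property FA, for instance a Kazhdan group or the fundamental group of a closed, orientable, irreducible, non-Haken 3-manifold. Then no minimal orientation-preserving action of $\Gamma$ on $S^1$ preserves three pairwise transverse laminations.
\end{corstar}

Baik observed a resemblance between counting laminations and counting ends, and the Main Theorem plays the part of Stallings' theorem in that analogy. One cannot conclude that $G$ is Fuchsian: a closed surface group extended by a Dehn twist is $\COL_n$ for every $n$. The number three is sharp, since there are non-Haken manifolds with singular pseudo-Anosov flows, and these give two laminations \cite{CD}. Minimality is needed, since blowing up an orbit can make room for any number of laminations.

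For the same reason, Thurston's conjecture concerns universal circles that have not been blown up. These are called minimal in \cite{Cal06}; we call them \emph{reduced}, to avoid a clash of terms. A \emph{star} is a lamination whose leaves all share an endpoint.

\begin{thmstar}
Let $\FF$ be a co-oriented taut foliation of a closed oriented hyperbolic 3-manifold $M$, and let $G=\pi_1(M)$ act on a reduced universal circle for $\FF$. Then $G$ does not preserve three pairwise transverse laminations none of which is a star. In particular, $G$ is not $\COL_3$ if it has no global fixed point. There is no global fixed point if $\FF$ has two-sided branching.
\end{thmstar}

The Theorem applies to every reduced universal circle. This matters, because a foliation can have several \cite{BT}. It is an upper bound: we do not prove that Calegari's two laminations are transverse. Also, if $\FF$ does not have two-sided branching and the chosen circle has a global fixed point, we do not exclude that the star at that point occurs together with two other laminations.

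The closest earlier results on groups all prescribe the shape of the gaps. Baik and Kim \cite{BK} removed the hypotheses on torsion and discreteness from Baik's theorem, and \cite{ABS,BJK} treat pairs of laminations whose gaps are polygons or crowns. Laminations of universal circles have been understood mainly through a transverse pseudo-Anosov flow. Such a flow was constructed for $\RR$-covered foliations in \cite{Cal00,Fen}; see \cite{Cal03} for one-sided branching, and \cite{Hua,LMT,Bro} for the relation between universal circles and a given flow. Our proof uses no flow.

In Section~\ref{sec:irred} we show that if $G$ preserves no discrete lamination, then its minimal laminations are automatically well behaved. In Section~\ref{sec:fuchsian} we show that three well-behaved laminations force $G$ to be Fuchsian. Like Baik, we reduce this to the Convergence Group Theorem. The new step is a Baire category argument: if the convergence property fails, then two of the laminations have locally the same endpoints. The Main Theorem follows in Section~\ref{sec:split}.

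In Section~\ref{sec:universal} we exclude all three alternatives for universal circles. There we push laminations into the leaves of the foliation, as Calegari does in \cite{Cal06}. We also use a decomposition into thick and thin parts, modelled on the guts and interstices of Gabai and Kazez \cite{GK}.

\section{Definitions and Set-up}

Let $S^1=\RR/\ZZ$, and let $\MM$ be the space of unordered pairs of distinct points of $S^1$. We call its elements \emph{pairs} and draw them as straight chords of the disk. Two pairs \emph{cross} if they are linked. Two subsets of $S^1$ are \emph{unlinked} if no pair in one crosses a pair in the other. A \emph{lamination} is a nonempty closed subset of $\MM$ in which no two pairs cross, and its elements are its \emph{leaves}.

A \emph{gap} of a lamination is the closure of a component of the complement of the chords in the open disk. Its \emph{sides} are the leaves in its boundary. There are countably many gaps, and the sides of one gap do not accumulate in $\MM$. A side $\ell$ cuts off an open arc $J_\ell$ away from the gap, and whatever lies on that side of $\ell$ is \emph{behind} $\ell$.

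\begin{defn}
A lamination is \emph{discrete} if all its leaves are isolated. It is \emph{regular} if
\begin{enumerate}
\item[(R1)] no leaf is isolated,
\item[(R2)] no point is an endpoint of three leaves, and
\item[(R3)] every open arc contains both endpoints of some leaf.
\end{enumerate}
A $G$-invariant lamination is \emph{minimal} if the orbit of each leaf is dense in it.
\end{defn}

Distinct minimal laminations are transverse. We will often use that a nonempty open invariant subset of a minimal lamination is the whole lamination.

\begin{defn}
Two laminations $\Lambda,\Lambda'$ \emph{cross} if a leaf of one crosses a leaf of the other. They \emph{fill} if every pair in $\MM$ crosses a leaf of $\Lambda\cup\Lambda'$.
\end{defn}

\begin{defn}
The group $G$ is \emph{reducible} if it preserves a discrete lamination, and \emph{irreducible} otherwise. It \emph{splits} if it acts on a simplicial tree without a global fixed point.
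\end{defn}

\begin{lem}\label{lem:zorn}
If some compact subset of $\MM$ meets every $G$-orbit, then every invariant lamination contains a minimal one.
\end{lem}
\begin{proof}
All invariant laminations meet that compact set, so a decreasing chain of them has nonempty intersection. Apply Zorn's lemma.
\end{proof}

\section{Laminations of Irreducible Groups}\label{sec:irred}

For a closed set $K\subsetneq S^1$ with at least two points, let $\partial K\subset\MM$ denote the set of pairs which bound the arcs of $S^1\setminus K$. This is a discrete lamination. The following is immediate.

\begin{lem}\label{lem:closed}
If $G$ is irreducible, then the only closed invariant subset of $S^1$ with at least two points is $S^1$. \qed
\end{lem}

\begin{prop}\label{prop:regular}
If $G$ is irreducible, then every minimal lamination $\Lambda$ satisfies (R1). If $\Lambda$ is not a star, then it is regular.
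\end{prop}
\begin{proof}
The isolated leaves form an open invariant subset of $\Lambda$, which cannot be all of $\Lambda$. This gives (R1). Now assume that $\Lambda$ is not a star.

Suppose that three leaves share an endpoint. Every leaf close to the middle one has that endpoint too, since otherwise it would cross one of the outer two. By minimality, every leaf $\ell$ has a neighborhood in $\Lambda$ whose members share an endpoint $c(\ell)$. This point is unique by (R1). The function $c$ is equivariant, locally constant and not constant.

For each value $p$ of $c$, let $K_p$ be the closure of the set of points $x$ such that $\{p,x\}\in c^{-1}(p)$. It is a perfect set, and $\{p,x\}\in c^{-1}(p)$ for every $x\in K_p\setminus\{p\}$. If $p\ne q$, then $K_p$ and $K_q$ are unlinked. Indeed, if $\{x,x'\}\subset K_p$ crossed $\{y,y'\}\subset K_q$, we could move these four points slightly so that they differ from $p$ and $q$. The broken lines $xpx'$ and $yqy'$ would then meet, and two leaves would cross. In particular $K_p\neq S^1$, and $\Gamma=\bigcup_p\partial K_p$ is a nonempty invariant set of pairs, no two of which cross.

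Suppose that distinct pairs $\{x_n,x_n'\}\in\partial K_{p_n}$ converge in $\MM$. Passing to a subsequence, we may assume that $p_n$ converges and that $\lim x_n\ne\lim p_n$. The leaves $\{p_n,x_n\}$ then converge to a leaf, so $p_n=c(\{p_n,x_n\})$ is eventually constant. This is impossible, because each $\partial K_p$ is discrete. Thus $\Gamma$ is a discrete invariant lamination, a contradiction. This proves (R2).

Let $P$ be the set of points all of whose neighborhoods contain both endpoints of a leaf. It is closed and invariant. Let $J$ be a closed arc bounded by a leaf, and take a maximal chain of such arcs inside $J$. If their intersection were an arc, it would be bounded by a leaf and would have no endpoint of a leaf in its interior. But the endpoints are dense, by Lemma~\ref{lem:closed}. So the intersection is a point, which lies in $P$. Hence $P$ meets both closed arcs bounded by any leaf. As $\Lambda$ is not a star, $P$ has at least two points, and $P=S^1$ by Lemma~\ref{lem:closed}. This is (R3).
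\end{proof}

\begin{prop}\label{prop:fill}
If $G$ is irreducible, then two minimal laminations $\Lambda,\Lambda'$ which cross must fill.
\end{prop}
\begin{proof}
Crossing is an open condition. So, by minimality, every leaf of either lamination crosses a leaf of the other. Consider the equivalence relation on $\Lambda\cup\Lambda'$ generated by crossing. For a class $C$, let $|C|$ be the union of its open chords, which is connected, and let $K_C$ be the closure of its set of endpoints. If a pair $\gamma$ crosses no leaf of $C$, then $\gamma\notin C$ and $|C|$ lies on one side of $\gamma$.

Suppose that some pair crosses no leaf of $\Lambda\cup\Lambda'$. Then $K_C\ne S^1$ for every $C$. Put $\Gamma=\bigcup_C\partial K_C$. A pair in $\partial K_C$ crosses no leaf of $C$. It crosses no other leaf $\ell$ either, since $|C|$ lies on one side of $\ell$. Hence each class lies on one side of each pair in $\Gamma$, and no two pairs in $\Gamma$ cross.

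Suppose that distinct pairs $\gamma_n\in\partial K_{C_n}$ converge to $\gamma\in\MM$. Then $\gamma$ crosses no leaf, so it is not a leaf. Fix a chord $\sigma$ crossing $\gamma$. We may assume that the $\gamma_n$ cross $\sigma$ in monotone order. The set $|C_n|$ lies on one side of each of $\gamma_{n-1}$ and $\gamma_{n+1}$, and it accumulates at both ends of $\gamma_n$. So it lies between $\gamma_{n-1}$ and $\gamma_{n+1}$, and, being connected, it meets $\sigma$ there. In the limit we obtain a leaf through the point $\sigma\cap\gamma$. This leaf does not cross $\gamma$, so it equals $\gamma$, a contradiction. Thus $\Gamma$ is a discrete invariant lamination, contrary to hypothesis.
\end{proof}

\section{Groups with Three Filling Laminations are Fuchsian}\label{sec:fuchsian}

In this section $G$ is an arbitrary subgroup of $\Homeop(S^1)$. We begin with two facts about regular laminations.

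\begin{lem}\label{lem:band}
Let $\Lambda$ be a regular lamination.
\begin{enumerate}
\item Only countably many points are endpoints of two leaves.
\item Let $\{a,b\}\in\Lambda$, and let $A,B$ be disjoint closed arcs containing $a,b$ in their respective interiors. Let $E$ be the set of points of $A$ which are joined to $B$ by a leaf. Then $E$ is closed and nowhere dense, and $a$ is not isolated in $E$. If $(x,x')$ is a component of $A\setminus E$ with $x,x'\in E$, then no leaf crosses $\{x,x'\}$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\{p,y\}$ and $\{p,y'\}$ are leaves, then by (R2) no leaf meets the open triangle $pyy'$. So both are sides of a gap, and (1) follows.

Clearly $E$ is closed, and $a$ is not isolated by (R1) and (R2). If $E$ contained an arc, then a leaf with both endpoints in that arc would cross a leaf from $E$ to $B$, contradicting (R3). Finally, a leaf crossing $\{x,x'\}$ is trapped between the leaves joining $x$ and $x'$ to $B$. It would therefore join a point of $(x,x')$ to $B$, which is impossible.
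\end{proof}

Let $\Lambda$ be minimal, and let $\vec\Lambda$ be the space of ordered pairs $(x,y)$ with $\{x,y\}\in\Lambda$. Every nonempty closed invariant subset $Z\subset\vec\Lambda$ projects onto $\Lambda$. Hence $Z$ and its reverse cover $\vec\Lambda$, and they are either equal or disjoint. It follows that $\vec\Lambda$ is the disjoint union of one or two sets that are open, closed and invariant, and in which every orbit is dense. We call these the \emph{orientations} of $\Lambda$. We write $\pi(x,y)=x$.

Given a sequence $(g_n)$ in $G$, choose lifts $\tilde g_n\colon\RR\to\RR$ with $\tilde g_n(0)\in[0,1)$. By Helly's theorem, a subsequence converges pointwise to a nondecreasing map $f$ with $f(x+1)=f(x)+1$. We call $f$, and the map it induces on $S^1$, a \emph{limit map}. If $Z$ is an orientation of a minimal lamination, then
\begin{equation}\label{eq:limit}
(x,y)\in Z\ \text{ and }\ f(x)\ne f(y)\quad\Longrightarrow\quad (f(x),f(y))\in Z ,
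\end{equation}
because $Z$ is closed and invariant.

A \emph{flat} of $f$ is a maximal open interval on which $f$ is constant, regarded as an arc of $S^1$. It is \emph{proper} if its length is less than one. By monotonicity, the value of $f$ on a flat is not taken outside the closure of that flat.

The Convergence Group Theorem \cite{Tuk,Gab,CJ} states that $G$ is Fuchsian if every sequence of distinct elements has a subsequence which converges to a constant, uniformly on compact subsets of the complement of one point.

\begin{lem}\label{lem:noflat}
If $G$ preserves a regular lamination and no limit map has a proper flat, then $G$ is Fuchsian.
\end{lem}
\begin{proof}
First, a nontrivial $h\in G$ fixes at most two points. Otherwise a limit map of $(h^n)$ would fix three points and be constant on some arc, so it would have a proper flat.

Let $(g_n)$ be a sequence of distinct elements. We may assume that it converges to a limit map $f$, and that the inverses of the lifts converge to a map $f'$. If $f$ has a flat of length one, then $(g_n)$ converges as required in the Convergence Group Theorem. Suppose it does not, so that $f$ is strictly increasing. The interval spanned by a jump of $f$ is a flat of $f'$, and so has length one. This would make $f$ constant between successive lifts of the jump point. Hence $f$ has no jumps and is a homeomorphism, and the convergence is uniform. The nontrivial elements $h_n=g_{n+1}^{-1}g_n$ therefore tend to the identity.

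By (R3), the lamination has three leaves none of which separates the other two, so it has a gap $Q$. By (R3) again, $Q$ contains no arc of the circle, so it has at least three sides. For large $n$ the gap $h_nQ$ overlaps $Q$, and hence equals $Q$. Since the sides of $Q$ do not accumulate, $h_n$ eventually fixes the endpoints of any two given sides. So it fixes three points, a contradiction.
\end{proof}

\begin{defn}
An orientation $Z$ of a minimal lamination is \emph{contracting} if some member of $Z$ has its endpoints in two different flats of some limit map.
\end{defn}

\begin{lem}\label{lem:flat}
Let $I$ be a proper flat of a limit map $f$, with value $a$. Let $\Lambda$ be a minimal regular lamination with a leaf crossing the pair which bounds $I$. Then $\Lambda$ has a contracting orientation $Z$ with $a\in\pi(Z)$.
\end{lem}
\begin{proof}
The members $(x,y)$ of $\vec\Lambda$ with $x\in I$ and $y\notin\overline I$ form a nonempty open set. By (R1) and (R2), uncountably many points $y$ occur. For each of them, $\{a,f(y)\}$ is a leaf by \eqref{eq:limit}. So $f(y)$ takes at most two values, by (R2). One value is taken uncountably often, and therefore some $y$ lies in a flat. The orientation containing the corresponding $(x,y)$ is contracting and contains $(a,f(y))$.
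\end{proof}

The next lemma shows that one contraction produces contractions towards almost every leaf.

\begin{lem}\label{lem:generic}
Let $Z$ be a contracting orientation. For every $(a,b)$ in a dense $G_\delta$ subset of $Z$, some limit map has a proper flat with value $a$.
\end{lem}
\begin{proof}
There are closed arcs $A,B$ and a sequence $(g_n)$ with the following properties. The set $O$ of members of $Z$ that run from the interior of $A$ to the interior of $B$ is nonempty, and the arcs $g_nA$ and $g_nB$ shrink to distinct points $a_0$ and $b_0$. By \eqref{eq:limit}, $(a_0,b_0)\in Z$.

Let $W_k$ be the union of the sets $gO$, over all $g\in G$ such that $gA$ and $gB$ are shorter than $1/k$. It is open in $Z$. Using the elements $hg_n$, we see that its closure contains $h(a_0,b_0)$ for every $h\in G$, so it is dense. As $Z$ is locally compact, $\bigcap_kW_k$ is a dense $G_\delta$.

For $(a,b)$ in this set, choose $h_k$ with $a\in h_kA$ and $b\in h_kB$, both arcs being shorter than $1/k$. A limit map of $(h_k)$ takes the value $a$ on $A$ and the value $b\neq a$ on $B$. The flat containing the interior of $A$ is therefore proper.
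\end{proof}

\begin{thm}\label{thm:fuchsian}
Suppose that $G$ preserves three minimal regular laminations, any two of which fill. Then $G$ is Fuchsian.
\end{thm}
\begin{proof}
Suppose not. By Lemma~\ref{lem:noflat}, some limit map has a proper flat. By filling and Lemma~\ref{lem:flat}, one of the three laminations has a contracting orientation.

For orientations $Z,Z'$ of these laminations, write $Z\preceq Z'$ if for every compact $K\subset Z$ there is a compact $K'\subset Z'$ with $\pi(K)\subset\pi(K')$. This relation is transitive. We claim that for each contracting $Z$ there is a contracting orientation $Z'$ of a \emph{different} lamination with $Z\preceq Z'$.

Take $(a,b)$ in the dense $G_\delta$ of Lemma~\ref{lem:generic}, and let $I$ be a proper flat with value $a$. The two other laminations fill, so one of them crosses the pair which bounds $I$. By Lemma~\ref{lem:flat}, $a\in\pi(Z')$ for a contracting orientation $Z'$ of that lamination. There are finitely many orientations, and each is a countable union of compact sets. By Baire's theorem, there are one such $Z'$, a compact set $K'\subset Z'$ and a nonempty open set $O\subset Z$ with $\pi(O)\subset\pi(K')$. The translates of $O$ cover $Z$, so finitely many of them cover any compact subset. This proves the claim.

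Apply the claim repeatedly until an orientation recurs. We obtain orientations $Z$ and $Z'$ of different laminations $\Lambda$ and $\Lambda'$ with $Z\preceq Z'\preceq Z$. The set $\pi(Z)=\pi(Z')$ is uncountable. By Lemma~\ref{lem:band}(1), it contains a point $a$ which is an endpoint of exactly one leaf of $\Lambda$ and exactly one leaf of $\Lambda'$. Say $(a,b)\in Z$ and $(a,c)\in Z'$.

Choose closed arcs $A,B,C$ around $a,b,c$, with $A$ disjoint from $B\cup C$, so small that $\vec\Lambda\cap(A\times B)\subset Z$ and $\vec\Lambda'\cap(A\times C)\subset Z'$. Let $E$ and $E'$ be the images of these two compact sets under $\pi$. Suppose that $x_n\in E$ and $x_n\to a$. Since $Z\preceq Z'$, there are points $c_n$ such that $(x_n,c_n)$ stays in a compact subset of $Z'$. The only possible limit is $(a,c)$, so $x_n\in E'$ for large $n$. By symmetry, $E$ and $E'$ coincide in a neighborhood of $a$.

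By Lemma~\ref{lem:band}(2), this neighborhood contains a component $(x,x')$ of $A\setminus E$ together with its endpoints, and these endpoints lie in $E$. It is also a component of $A\setminus E'$. By the same lemma, $\{x,x'\}$ crosses no leaf of $\Lambda$ and no leaf of $\Lambda'$. This contradicts filling.
\end{proof}

Combining this with Propositions~\ref{prop:regular} and~\ref{prop:fill}, we obtain the form used below.

\begin{cor}\label{cor:three}
Suppose that $G$ is irreducible and preserves three minimal laminations which cross pairwise, none of them a star. Then $G$ is Fuchsian. \qed
\end{cor}

\section{Minimal $\COL_3$ Groups Split}\label{sec:split}

\begin{lem}\label{lem:minimal}
If $G$ is finitely generated and acts minimally, then every invariant lamination contains a minimal one.
\end{lem}
\begin{proof}
Fix a finite symmetric generating set. Let $\eta>0$ be so small that the generators send arcs shorter than $\eta$ to arcs shorter than $1/2$. If Lemma~\ref{lem:zorn} does not apply, then there is an orbit in $\MM$ in which every pair bounds an arc shorter than $\eta$. The generators, and hence all elements of $G$, permute these short arcs. By minimality the interiors of the arcs cover $S^1$, and this cover has a Lebesgue number.

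Since $\eta$ can be arbitrarily small, $G$ is equicontinuous. It is therefore conjugate to a group of rotations (see \cite{Ghys}), which is dense by minimality. Such a group moves every pair across itself, so it preserves no lamination.
\end{proof}

Suppose that $\Lambda_1$ and $\Lambda_2$ are transverse and do not cross, so that $\Lambda_1\cup\Lambda_2$ is a lamination. Call one of its gaps \emph{mixed} if it has sides in both $\Lambda_1$ and $\Lambda_2$. A compact segment in the open disk meets the chords of $\Lambda_1$ and those of $\Lambda_2$ in disjoint compact sets. So it passes from one lamination to the other only finitely many times, each time through a mixed gap. In particular, mixed gaps exist.

\begin{lem}\label{lem:tree}
Suppose that $G$ acts minimally. If $G$ preserves a discrete lamination, or two transverse laminations which do not cross, then $G$ splits.
\end{lem}
\begin{proof}
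A discrete lamination is dual to a simplicial tree, whose edges are the leaves. Fix a leaf $\ell$. Every open arc bounded by a leaf contains an endpoint of a translate of $\ell$, and that translate bounds a strictly smaller arc. Repeating this, we find infinitely many edges of one orbit along a ray of the tree. So there is no fixed point.

In the second case, for a mixed gap $Q$, let $h_i(Q)$ be the set of leaves which equal, or lie behind, a side of $Q$ belonging to $\Lambda_i$. The two \emph{half-spaces} $h_1(Q)$ and $h_2(Q)$ partition $\Lambda_1\cup\Lambda_2$. If $Q\ne Q'$, then $Q'$ lies behind a side $\ell$ of $Q$, and $Q$ lies behind a side $\ell'$ of $Q'$. The half-space of $Q$ missing $\ell$ is then disjoint from the half-space of $Q'$ missing $\ell'$. So the partitions are nested. By the observation before the lemma, only finitely many of them separate two given leaves. A family of partitions with these two properties is the edge set of a tree \cite[Chapter II]{DD}.

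Fix $Q$. Behind any side $\ell$ of $Q$ there is a translate $gQ$, because some translate of an endpoint of $\ell$ lies in $J_\ell$. One half-space of $gQ$ is strictly contained in the half-space of $Q$ which contains $\ell$. Repeating this, we again find infinitely many edges of one orbit along a ray.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{lem:minimal}, we may assume that the three laminations are minimal. Suppose that (2) and (3) fail. Then $G$ is irreducible and the laminations cross pairwise. None is a star, since an invariant star with more than one leaf gives a global fixed point. By Corollary~\ref{cor:three}, $G$ is Fuchsian.

In cases (2) and (3), $G$ splits by Lemma~\ref{lem:tree}. In case (1), $G$ is a lattice in $\mathrm{PSL}_2(\RR)$. If the quotient orbifold has a cusp, then $G$ is a nontrivial free product. If it is closed, then $G$ splits along a simple closed curve, unless $G$ is a triangle group.

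But a cocompact triangle group preserves no lamination. Indeed, such a lamination would descend to a geodesic lamination of a closed surface that is a finite regular cover of the orbifold. Some sublamination carries a transverse measure, which we can average over the deck group. The earthquake along the resulting measured lamination would be a nontrivial deformation of the triangle group, which is rigid.
\end{proof}

The Corollary in the introduction follows. A countable group with property FA is finitely generated, and its quotients have property FA \cite{Ser}. Kazhdan groups have property FA \cite{Wat}. So do the 3-manifold groups in the statement, since a splitting yields an incompressible surface.

\section{Universal Circles are not $\COL_3$}\label{sec:universal}

Let $\FF$ be a co-oriented taut foliation of a closed oriented hyperbolic 3-manifold $M$, and put $G=\pi_1(M)$. We call the leaves of the lifted foliation of $\wt M$ \emph{sheets}, to distinguish them from leaves of laminations. The space $L$ of sheets is an oriented, simply connected, possibly non-Hausdorff 1-manifold. Each of its points separates it into two components, and its connected open subsets are simply connected \cite{HR}. Write $\lambda<\mu$ if a positive transversal runs from $\lambda$ to $\mu$. Two sheets are \emph{comparable} if they are equal or are joined by a transversal.

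By Candel's theorem \cite{Can}, $M$ has a continuous metric for which every sheet is a hyperbolic plane. The circles at infinity $\partial\lambda$ form a bundle $E_\infty\to L$. It is topologized by identifying its restriction to a transversal with the unit tangent bundle of the sheets along that transversal.

We use the definition of \cite{CD,LMT}, in the form given in \cite[Definition 3.1]{BT}. The \emph{core} of a monotone map is the set where it is not locally constant; it is a perfect set.

\begin{defn}
A \emph{universal circle} is a faithful action of $G$ on $S^1$ by orientation-preserving homeomorphisms, together with monotone maps $\phi_\lambda\colon S^1\to\partial\lambda$ for $\lambda\in L$, such that
\begin{enumerate}
\item[(U1)] $\phi_{g\lambda}\circ g=g\circ\phi_\lambda$ for all $g\in G$;
\item[(U2)] the map $L\times S^1\to E_\infty$ given by $(\lambda,p)\mapsto\phi_\lambda(p)$ is continuous;
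\item[(U3)] if $\lambda$ and $\mu$ are incomparable, then the core of $\phi_\mu$ lies in a closed arc on which $\phi_\lambda$ is constant.
\end{enumerate}
It is \emph{reduced} if, in addition,
\begin{enumerate}
\item[(U4)] for any $p\ne q$ there is a sheet $\lambda$ with $\phi_\lambda(p)\ne\phi_\lambda(q)$.
\end{enumerate}
\end{defn}

Every universal circle has a reduced quotient \cite[Section 5.1]{Cal06}. For the rest of this section we fix a reduced universal circle.

\subsection{The surfaces swept out by a pair}

For a point $z$ of a sheet $\lambda$, let $\nu_z$ be the probability measure on $S^1$ which gives an arc $J$ the visual measure of $\phi_\lambda(J)$ as seen from $z$. It has no atoms, and its support is the core of $\phi_\lambda$. The family $(\nu_z)$ is equivariant. By (U2), $\nu_z(J)$ depends continuously on $z$ and on the arc $J$.

For $\gamma=\{a,b\}\in\MM$, let $S_\gamma$ be the closed set of points $z\in\wt M$ such that $\nu_z$ gives measure $1/2$ to each arc bounded by $\gamma$. It meets a sheet $\lambda$ in the geodesic from $\phi_\lambda(a)$ to $\phi_\lambda(b)$ if these points differ, and misses $\lambda$ otherwise. So $S_\gamma$ is a line bundle over an open subset of $L$, which is nonempty by (U4). Consequently each component of $S_\gamma$ is a plane, foliated by lines.

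\begin{lem}\label{lem:nodiscrete}
The group $G$ is irreducible, and every invariant lamination contains a minimal one.
\end{lem}
\begin{proof}
Let $K\subset\wt M$ be a compact set whose translates cover $\wt M$. The pairs $\gamma$ such that $S_\gamma$ meets $K$ form a compact subset of $\MM$, by continuity and the absence of atoms. This subset meets every orbit, so Lemma~\ref{lem:zorn} applies.

If $\gamma$ is a leaf of a discrete invariant lamination, then this compact set contains only finitely many translates of $\gamma$. Hence the stabilizer of $\gamma$ acts cocompactly on $S_\gamma$. A component of the quotient is a closed surface with a nonsingular foliation, so it is a torus or a Klein bottle. Its fundamental group embeds in $G$, because the components of $S_\gamma$ are planes. But $G$ does not contain $\ZZ^2$.
\end{proof}

The next lemma is where (U3) enters.

\begin{lem}\label{lem:cyclic}
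Let $S$ be a component of $S_\gamma$, where $\gamma=\{a,b\}$. The group of elements of $G$ which fix $a$ and $b$ and preserve $S$ is cyclic, possibly trivial.
\end{lem}
\begin{proof}
This group acts freely and properly on the plane $S$, preserves its orientation, and does not contain $\ZZ^2$. If it is not cyclic, then it contains a free subgroup $A$ of rank two. Give $S/A$ a complete hyperbolic metric with compact convex core $P$, so that $\chi(P)=-1$. We will construct a continuous $A$-invariant map
\[
\delta=(D,V)\colon\{(z,z')\in S\times S: z\ne z'\}\to\RR^2\setminus\{0\},
\qquad \delta(z',z)=-\delta(z,z'),
\]
which plays the role of the direction from $z$ to $z'$.

Let $I$ be the open arc from $a$ to $b$, with its linear order, and let $I'$ be the opposite open arc. Define
\[
D(z,z')=\iint_{I\times I}\sign(t'-t)\,d\nu_z(t)\,d\nu_{z'}(t').
\]
This is continuous because the measures have no atoms, and it is invariant and antisymmetric. Let $U\subset S\times S$ be the open set where the sheet of $z$ is strictly below the sheet of $z'$. Let $d$ be the distance to the complement of $U$ in the product of the hyperbolic metrics, and put $V(z,z')=d(z,z')-d(z',z)$. Then $V\neq0$ exactly when the two sheets are distinct and comparable.

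We check that $D\ne0$ in the remaining cases. If $z\ne z'$ lie in one sheet, then their visual measures differ by a nontrivial translation along the geodesic through them, so $D\ne0$. Suppose that the sheets are incomparable. By (U3), $\nu_{z'}$ is supported in a closed arc of $\nu_z$-measure zero. This arc meets both $I$ and $I'$ and contains neither, since both measures give mass $1/2$ to each. So it meets $I$ in an initial or a final segment, and $D=\pm1/4$. This completes the construction of $\delta$.

For $1\ne g\in A$, the map $z\mapsto\delta(z,gz)$ descends to the annulus $S/\langle g\rangle$. We claim that it is null-homotopic. It suffices to find a path from some $z$ to $gz$ along which $V(\cdot,g\,\cdot)$ either vanishes identically or never vanishes.
\begin{itemize}
\item If $g$ fixes a sheet $\lambda$ which meets $S$, take a path in the line $S\cap\lambda$. Then $V=0$ along it.
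\item If some sheet $\lambda$ meeting $S$ is comparable with $g\lambda\ne\lambda$, then every sheet between them separates them, and so meets $S$. Lift the interval from $\lambda$ to $g\lambda$ to a path in $S$. Each sheet along it is distinct from, and comparable with, its image. So $V\ne0$ along it.
\item Otherwise $V(z,gz)=0$ for all $z\in S$, and any path will do.
\end{itemize}

Now define $\omega(v)=\delta(\exp(-v),\exp(v))$ on the unit tangent bundle of $S/A$. Since $\omega(-v)=-\omega(v)$, the map $\omega$ has odd degree on a fiber. On the tangent lift of the closed geodesic representing $g$, it is homotopic to $z\mapsto\delta(z,gz)$, as one sees by sliding the two points along the geodesic. So it has degree zero there. But by the Poincar\'e--Hopf theorem, the sum of the tangent lifts of the boundary curves of $P$ is homologous to $\pm\chi(P)$ times the fiber. This is a contradiction.
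\end{proof}

\subsection{Two minimal laminations must cross}

\begin{lem}\label{lem:null}
Let $N$ be a covering space of $M$, and let $F\colon Y\to N$ be a map from a closed surface. Suppose that $Y$ is cut by disjoint two-sided circles into pieces whose fundamental groups have cyclic images. Then $F_*[Y]=0$ in $H_2(N;\ZZ/2)$.
\end{lem}
\begin{proof}
Cut along each circle which is null-homotopic in $N$, and cap off both sides with the same disk. This changes neither the homology class nor the images of the pieces. We may therefore assume that $Y$ is connected and that all the circles are essential in $N$.

If any circle remains, then each piece of the universal cover of $Y$ determines an infinite cyclic subgroup of $G$, and so an axis in $\HH^3$. Adjacent pieces determine the same axis. Hence $F_*\pi_1(Y)$ preserves an axis and is cyclic. If no circle remains, it is cyclic by hypothesis. As $N$ is aspherical, $F$ factors up to homotopy through a circle.
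\end{proof}

\begin{prop}\label{prop:cross}
Any two distinct minimal invariant laminations cross.
\end{prop}
\begin{proof}
Suppose that $\Lambda_1$ and $\Lambda_2$ do not. Let $Q$ be a mixed gap of $\Lambda_1\cup\Lambda_2$, let $H$ be its stabilizer, and put $N=\wt M/H$. For a side $\ell$ of $Q$, put $\theta_\ell(z)=\nu_z(J_\ell)$. Then $\sum_\ell\theta_\ell\le1$ and $S_\ell=\{\theta_\ell=1/2\}$. We will build a closed surface in $N$ which contradicts Lemma~\ref{lem:null}.

\smallskip
\emph{Step 1. Outside a compact subset of $N$, there are one or two sides of $Q$, belonging to the same lamination, whose functions $\theta_\ell$ have sum greater than $0.9$.}

Let $z_n\in\wt M$ be a sequence which leaves every compact subset of $N$. Passing to a subsequence, choose $g_n\in G$ such that $g_nz_n$ converges. We may assume that the cosets $g_nH$ are distinct. The gaps $g_nQ$ then have disjoint interiors, so their areas tend to zero. After a further subsequence, the sets $g_nQ\cap S^1$ converge to one point or to two.

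In the first case, the arc behind one side has length tending to $1$. In the second, the arcs behind two sides converge to the two arcs bounded by a pair. These two sides eventually belong to the same lamination, since $\Lambda_1$ and $\Lambda_2$ are disjoint and closed. In both cases the total $\nu_{g_nz_n}$-measure of these arcs tends to $1$. This proves Step 1.

\smallskip
\emph{Step 2. Let $N_i\subset N$ be the image of the set where $\theta_\ell>0.9$ for some side $\ell\in\Lambda_i$. Neither $N_1$ nor $N_2$ is relatively compact.}

Let $\ell\in\Lambda_i$ be a side of $Q$. By Lemma~\ref{lem:nodiscrete} and Proposition~\ref{prop:regular}, $\ell$ is not isolated in $\Lambda_i$. By minimality there are distinct translates $g_n\ell$ converging to $\ell$. We may assume that $g_nJ_\ell$ converges to one of the arcs $J$ bounded by $\ell$. By (U4), some sheet separates the endpoints of $J$, so there is a point $z$ with $\nu_z(J)>0.9$. Then $\theta_\ell(g_n^{-1}z)>0.9$ for large $n$.

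The sides of one gap do not accumulate, so infinitely many of the gaps $g_nQ$ are distinct. The points $g_n^{-1}z$ therefore do not stay in a compact subset of $N$.

\smallskip
\emph{Step 3. Construction of the surface.}

Form the disjoint union of the sets $\{\theta_\ell\ge1/2\}$ over the sides $\ell\in\Lambda_1$, and let $R$ be its quotient by $H$. This is a 3-manifold. Its boundary $X$ is the quotient of the disjoint union of the surfaces $S_\ell$. The natural map $R\to N$ is proper, since only finitely many $\theta_\ell$ reach $1/2$ on a compact subset of $\wt M$.

Let $B\subset X$ be the open set represented by those $(\ell,z)$, with $z\in S_\ell$, for which another side $\ell'\in\Lambda_1$ has $\theta_{\ell'}(z)>0.4$. Such an $\ell'$ is unique. By Step 1, $X\setminus B$ is compact.

For such $(\ell,z)$, the half-planes $\{\theta_\ell>1/2\}$ and $\{\theta_{\ell'}>1/2\}$ in the sheet of $z$ are disjoint. A unique reflection $r$ of the sheet exchanges them, and it depends continuously on them. (If they have the same boundary, $r$ is the reflection in that boundary.) The formula $\iota(\ell,z)=(\ell',rz)$ defines an involution of $B$. It has no fixed points. Indeed, an element of $H$ taking $(\ell,z)$ to $(\ell',rz)$ would be nontrivial and would exchange $z$ and $rz$, whereas $G$ is torsion-free and acts freely.

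The geodesic segments $[z,rz]$ have bounded length, because $\theta_{\ell'}(z)>0.4$ bounds the distance from $z$ to the second half-plane. Along such a segment both $\theta_\ell$ and $\theta_{\ell'}$ exceed $0.4$. This holds at the endpoints, and the distance to a half-plane is a convex function. So the segments miss $N_1\cup N_2$.

As $\iota$ moves points a bounded distance in $N$, there is an $\iota$-invariant subset of $B$ which is closed in $X$ and has relatively compact complement in $X$. Using a triangulation of $B/\iota$, enlarge it to a subsurface $B_0\subset B$ with the same properties. The segments $[z,rz]$ define an interval bundle $T$ over $B_0/\iota$, whose horizontal boundary is $B_0$, and a proper map $T\to N$. Glue $T$ to $R$ along $B_0$. We obtain a 3-manifold $W$ with compact boundary $Y$, and a proper map $F\colon W\to N$.

\smallskip
\emph{Step 4. The contradiction.}

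The map $F$ is a homeomorphism over $N_1$, and its image misses $N_2$. So its mod $2$ degree is $1$ over $N_1$ and $0$ over $N_2$. If $F|_Y$ bounded a compact mod $2$ chain, then adding that chain to $F$ would give a locally finite 3-cycle in the connected manifold $N$. The degree of $F$ would then be constant outside a compact set, contrary to Step 2. Thus $F_*[Y]\ne0$.

On the other hand, $Y$ is the union of compact subsurfaces of $X$ and of annuli and M\"obius bands in the vertical boundary of $T$. An element of $H$ which preserves a side $\ell$ preserves $J_\ell$, and so fixes both endpoints of $\ell$. By Lemma~\ref{lem:cyclic}, the fundamental group of each component of $X$ has cyclic image in $H$. Lemma~\ref{lem:null} now gives $F_*[Y]=0$, a contradiction.
\end{proof}

\subsection{Proof of the Theorem}

The foliation has \emph{two-sided branching} if some two incomparable sheets lie above a common sheet, and some two incomparable sheets lie below a common sheet.

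\begin{lem}\label{lem:fixed}
If $\FF$ has two-sided branching, then $G$ has no global fixed point in $S^1$.
\end{lem}
\begin{proof}
Let $L^\pm(\lambda)$ be the components of $L\setminus\{\lambda\}$ on the positive and negative sides of $\lambda$. Let $C^\pm(\lambda)$ be the closure of the union of the cores of their sheets. These are perfect sets. By (U2) they contain the core of $\phi_\lambda$, so by (U4) they cover $S^1$.

Suppose that $p$ is a global fixed point. Reversing the co-orientation if necessary, we have $p\in C^+(\lambda)$ for some $\lambda$. By tautness, every sheet has a translate of any given sheet above it. Hence $p\in C^+(\mu)$ for every $\mu$.

Take incomparable sheets $\lambda_1,\lambda_2$ above a sheet $\kappa$, and $g\in G$ with $g\kappa>\lambda_2$. The sets $L^+(\lambda_1)$, $L^+(g\lambda_1)$ and $L^+(g\lambda_2)$ are path connected and disjoint, and sheets from different ones are incomparable. By (U3), the cores of such sheets are unlinked. Now \cite[Theorem 2.2.8]{Cal06} states that if two path connected parts of a continuous family of monotone maps have pairwise unlinked cores, then the closures of the two unions of cores are unlinked. So $C^+(\lambda_1)$, $C^+(g\lambda_1)$ and $C^+(g\lambda_2)$ are pairwise unlinked. But two of these three perfect sets accumulate at $p$ from the same side, so they are linked.
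\end{proof}

\begin{proof}[Proof of the Theorem]
By Lemma~\ref{lem:nodiscrete}, $G$ is irreducible. So an invariant star has more than one leaf, and its common endpoint $p$ is a global fixed point. By Lemma~\ref{lem:closed}, it consists of all pairs containing $p$, and therefore it is not contained in a larger lamination.

Suppose that $G$ preserves three pairwise transverse laminations, none of them a star. By Lemma~\ref{lem:nodiscrete}, each contains a minimal lamination, and by the previous paragraph these are not stars. They cross pairwise, by Proposition~\ref{prop:cross}. By Corollary~\ref{cor:three}, $G$ is Fuchsian. This is impossible, because $G$ is torsion-free and has cohomological dimension three.

The remaining assertions follow from the first paragraph and Lemma~\ref{lem:fixed}.
\end{proof}

The same results show that Calegari's laminations leave little freedom.

\begin{cor}
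Suppose that $\FF$ has two-sided branching. Then a reduced universal circle has at most two minimal invariant laminations, and they are regular. If there are two, they fill. In particular, if $\Lambda^+$ and $\Lambda^-$ are transverse, then they fill and the action is strictly $\COL_2$.
\end{cor}
\begin{proof}
Combine the Theorem with Propositions~\ref{prop:regular}, \ref{prop:fill} and~\ref{prop:cross}. Endpoints are dense by Lemma~\ref{lem:closed}.
\end{proof}

\section{Future Directions}

For universal circles, what remains is to decide when the upper bound is attained.

\begin{ques}
For which reduced universal circles do $\Lambda^+$ and $\Lambda^-$ contain distinct minimal laminations?
\end{ques}

Our argument for general groups produces a splitting, but says little about the edge groups. For the Fuchsian groups in Baik's theorem they can be taken to be cyclic.

\begin{ques}
Suppose, in the setting of the Main Theorem, that no nontrivial element is the identity on an open arc. Does $G$ split over a virtually abelian subgroup?
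\end{ques}

\begin{thebibliography}{99}

\bibitem{ABS} J. Alonso, H. Baik and E. Samperton, \emph{On laminar groups, Tits alternatives, and convergence group actions on $S^2$}, J. Group Theory 22 (2019); arXiv:1411.3532.

\bibitem{Baik} H. Baik, \emph{Fuchsian groups, circularly ordered groups, and dense invariant laminations on the circle}, Geom. Topol. 19 (2015); arXiv:1308.3022.

\bibitem{BJK} H. Baik, H. Jung and K. Kim, \emph{Groups acting on veering pairs and Kleinian groups}, arXiv:2206.10874.

\bibitem{BK} H. Baik and K. Kim, \emph{Characterization of Fuchsian groups as laminar groups \& the structure theorem of hyperbolic 2-orbifolds}, arXiv:2110.06481.

\bibitem{Bro} I. Broudy, \emph{Simultaneous laminations}, arXiv:2607.13676.

\bibitem{BT} E. Buckminster and S. J. Taylor, \emph{Universal circles for Anosov foliations}, arXiv:2512.10107.

\bibitem{Cal00} D. Calegari, \emph{The geometry of $\RR$-covered foliations}, Geom. Topol. 4 (2000).

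\bibitem{Cal03} D. Calegari, \emph{Foliations with one-sided branching}, Geom. Dedicata 96 (2003).

\bibitem{Cal06} D. Calegari, \emph{Promoting essential laminations}, Invent. Math. 166 (2006); arXiv:math/0210148.

\bibitem{CD} D. Calegari and N. M. Dunfield, \emph{Laminations and groups of homeomorphisms of the circle}, Invent. Math. 152 (2003).

\bibitem{Can} A. Candel, \emph{Uniformization of surface laminations}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).

\bibitem{CJ} A. Casson and D. Jungreis, \emph{Convergence groups and Seifert fibered 3-manifolds}, Invent. Math. 118 (1994).

\bibitem{DD} W. Dicks and M. J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{Fen} S. Fenley, \emph{Foliations, topology and geometry of 3-manifolds: $\RR$-covered foliations and transverse pseudo-Anosov flows}, Comment. Math. Helv. 77 (2002).

\bibitem{Gab} D. Gabai, \emph{Convergence groups are Fuchsian groups}, Ann. of Math. 136 (1992).

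\bibitem{GK} D. Gabai and W. H. Kazez, \emph{Group negative curvature for 3-manifolds with genuine laminations}, Geom. Topol. 2 (1998).

\bibitem{Ghys} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. 47 (2001).

\bibitem{HR} A. Haefliger and G. Reeb, \emph{Vari\'et\'es (non s\'epar\'ees) \`a une dimension et structures feuillet\'ees du plan}, Enseign. Math. 3 (1957).

\bibitem{Hua} J. Huang, \emph{Depth-one foliations, pseudo-Anosov flows and universal circles}, arXiv:2410.07559.

\bibitem{LMT} M. P. Landry, Y. N. Minsky and S. J. Taylor, \emph{Simultaneous universal circles}, arXiv:2412.06986.

\bibitem{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Thu} W. P. Thurston, \emph{Three-manifolds, foliations and circles, I}, arXiv:math/9712268; \emph{II}, unfinished manuscript.

\bibitem{Tuk} P. Tukia, \emph{Homeomorphic conjugates of Fuchsian groups}, J. Reine Angew. Math. 391 (1988).

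\bibitem{Wat} Y. Watatani, \emph{Property T of Kazhdan implies property FA of Serre}, Math. Japon. 27 (1982).

\end{thebibliography}

\end{document}
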